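\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\begin{document}

\title{Symmetry and the onset of chaos in multi-locus models of multi-strain infections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chaotic replacement of strains is a well-known prediction of the multi-locus model of Gupta, Ferguson and Anderson, but the evidence for it has been numerical. We determine exactly which antigenic systems allow chaos to bifurcate from the fully symmetric steady state of this model. It never does so for two loci with two alleles each. For every other choice of the numbers of loci and alleles, and for all but at most finitely many values of the basic reproductive ratio above one, there are open sets of parameters for which the model has a horseshoe with all strains present. These parameters accumulate on an explicit Takens--Bogdanov point. Chaos can bifurcate from the boundary of the stability region if and only if the number of loci with two alleles is different from two. The horseshoes are of saddle type, and their symbolic dynamics is determined by the symmetry. The proofs are analytical.
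\end{abstract}

\section{Introduction}

Many pathogens circulate as a collection of strains built from a few antigenic loci, each with several alleles. When hosts are partly protected against strains that share an allele with one they have already met, immunity alone can organize the pathogen population (Gupta et al 1996). Gupta et al (1998) described three regimes in a model of this process. Weak cross-immunity leaves all strains at equal prevalence, strong cross-immunity selects antigenically distinct strains, and in between the strains replace one another periodically or chaotically.

Analytical work on such models has concentrated on steady states and on the onset of oscillations. Dawes and Gog (2002) unfolded the four-strain problem near the epidemic threshold. Pattern formation and clustering were studied by Gomes et al (2002), Calvez et al (2005) and Chan and Yu (2013), and stability in general multi-locus systems by Cherif (2015) and, with age structure, Cherif et al (2017). Gavish (2026) has recently obtained explicit conditions for oscillatory instability in a class of two-strain models. The starting point for the present paper is Blyuss (2014), who analysed the fully symmetric steady state for two loci with two alleles and showed that a Hopf bifurcation can only produce anti-phase oscillations. His simulations of that system showed only steady and periodic behaviour, while one extra allele was enough to give chaos. To our knowledge, the existence of chaos has not been proved for any multi-locus version of the model.

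In this paper we treat arbitrary numbers of loci and alleles, and prove that the four-strain system is the only one in which chaos cannot bifurcate from the fully symmetric steady state. The underlying mechanism is known in equivariant bifurcation theory. Matthies (1999) found a subshift of finite type near three symmetric homoclinic loops in the Takens--Bogdanov bifurcation with ${\bf D}_3$ symmetry, and Homburg et al (2011) gave a general theory of such configurations. What has to be shown is that the model has loops of this kind, and that they are non-degenerate. This is delicate when one or two loci have exactly two alleles, as in the six-strain example of Blyuss. The leading-order equations then have a continuous rotational symmetry, and every loop is degenerate at that order. (For related bifurcations with exact or approximate ${\bf O}(2)$ symmetry, see Rucklidge 2001, Rucklidge and Knobloch 2017.) We resolve the degeneracy by showing that the relevant higher-order coefficients are rational functions of one parameter, and evaluating them at the epidemic threshold.

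Section 2 introduces the model and its symmetry. Section 3 gives the stability conditions for the fully symmetric steady state and locates the Takens--Bogdanov points. The results on chaos are in Sect.~4, and Sect.~5 discusses their scope. All proofs are in the Appendix.

\section{Mathematical model}

Consider $L\geq2$ loci with $2\leq n_1\leq\dots\leq n_L$ alleles, giving $N=\prod n_k$ strains. Let $L_2$ be the number of loci with exactly two alleles. The connectivity matrix has $A_{ij}=1$ if strains $i$ and $j$ share at least one allele, and $A_{ij}=0$ otherwise. With time measured in infectious periods, the model of Gupta et al (1998) is
\begin{equation}\label{model}
\begin{aligned}
dy_i/dt&=ry_i[1-\gamma w_i-(1-\gamma)z_i]-y_i,\\
dz_i/dt&=ry_i(1-z_i)-ez_i,\\
dw_i/dt&=r(Ay)_i(1-w_i)-ew_i.
\end{aligned}
\end{equation}
Here $y_i$, $z_i$ and $w_i$ are the fractions of hosts that are infectious with strain $i$, have been exposed to it, and have been exposed to some strain sharing an allele with it. The parameters are the basic reproductive ratio $r>1$, the cross-immunity $\gamma\in[0,1]$, and the ratio $e\in(0,1)$ of the infectious period to the host lifetime.

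Put $u=ry/e$, $s=1-z$ and $v=1-w$, and let a prime denote the derivative with respect to $et$. Then
\begin{equation}\label{sys}
eu'=u\,[r(1-\gamma)s+r\gamma v-1],\qquad s'=1-(1+u)s,\qquad v'=1-(1+Au)v.
\end{equation}
Throughout, products and functions of vectors are taken componentwise.

The system is equivariant under permutations of the alleles at each locus. For a set $I$ of loci, let $V_I$ consist of the functions of a strain that depend only on the loci in $I$ and sum to zero over each of these loci. Then $\mathbb R^N=\bigoplus_I V_I$. Writing $J_k$ for the $n_k\times n_k$ matrix of ones, we have $A=\bigotimes J_k-\bigotimes(J_k-{\bf 1})$. Hence $A$ acts on the constants $V_\emptyset$ as $d$, and on every other $V_I$ as $\alpha_I$, where
\begin{equation}\label{spec}
d=N-\prod_k(n_k-1),\qquad \alpha_I=(-1)^{|I|+1}\prod_{k\notin I}(n_k-1).
\end{equation}
Since $A$ is irreducible with a positive diagonal, $d>|\alpha_I|$. The least eigenvalue is $-m_0$, with $m_0=\prod_{k\geq3}(n_k-1)$. Its eigenspace is the sum of those $V_I$ for which $|I|$ is even and $\prod_{k\in I}(n_k-1)=(n_1-1)(n_2-1)$. In particular, it is simple if and only if $L_2=2$.

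\section{Symmetry analysis of the steady state}

The fully symmetric steady state $E$ has $u_i=h$, $s_i=1/p$ and $v_i=1/q$, where
\begin{equation}\label{E}
p=1+h,\qquad q=1+dh,\qquad \frac{1-\gamma}{p}+\frac{\gamma}{q}=\frac1r .
\end{equation}
These equations have exactly one solution $h>0$. The Jacobian at $E$ splits into $3\times3$ blocks, one for each vector of an eigenbasis of $A$. The block of the eigenvalue $\alpha$ has characteristic polynomial proportional to
\begin{equation}\label{chi}
\chi_\alpha(\lambda)=e\lambda(\lambda+p)(\lambda+q)+rh\left[\frac{1-\gamma}{p}(\lambda+q)+\frac{\alpha\gamma}{q}(\lambda+p)\right].
\end{equation}

\noindent{\bf Theorem 1.} {\it The steady state $E$ is linearly stable if and only if
\[
K_1=(1-\gamma)q^2-m_0\gamma p^2>0,\qquad K_2=epq(p+q)+rh(1-\gamma-m_0\gamma)>0 .
\]
On the boundary of this region only $\chi_{-m_0}$ has roots on the imaginary axis. They are a non-zero pair if $K_2=0<K_1$, a simple zero if $K_1=0<K_2$, and a double zero if $K_1=K_2=0$.

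For any negative eigenvalue $-m$ of $A$, the polynomial $\chi_{-m}$ has a double zero root exactly on the curve
\begin{equation}\label{TB}
r=\frac{mp^2+q^2}{mp+q},\qquad \gamma=\frac{q^2}{mp^2+q^2},\qquad e=\frac{m(d-1)h^2}{pq(mp+q)},\qquad h>0 .
\end{equation}
This curve contains exactly one point for each $r>1$.}\\

For four strains, the critical eigenspace is the odd subspace of Blyuss (2014). Theorem 1 is a routine extension of that calculation, and it overlaps with the linear analyses cited in the Introduction. Its role here is to supply the Takens--Bogdanov points (\ref{TB}).

\section{Dynamical behaviour of the model}

We say that {\it chaos bifurcates from $E$} at a parameter point if, for suitable parameters arbitrarily close to that point, there are compact invariant sets of positive topological entropy arbitrarily close to $E$. There is a simple obstruction.\\

\noindent{\bf Theorem 2.} {\it For two loci with two alleles each, chaos does not bifurcate from $E$ at any parameter point. More generally, if $L_2=2$, it does not bifurcate from $E$ at any point on the boundary of the stability region.}\\

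To show that there are no other obstructions, we associate with each of the remaining systems an integer $n\geq3$, a negative eigenvalue $-m$, and a subspace $H\subset\mathbb R^N$.

\begin{itemize}
\item If $L_2\leq2$, let $l=2$ when $L_2\leq1$, and $l=3$ when $L_2=2$. Put $n=n_l$ and $m=\prod_{k\neq1,l}(n_k-1)$. The space $H$ consists of the functions that depend only on the allele at locus $l$ and on whether locus $1$ carries its first allele. Let $W=\{g\otimes x:\sum_{i=1}^n x_i=0\}\subset V_{\{1,l\}}$, where $g=(n_1-1,-1,\dots,-1)$.
\item If $L_2\geq3$, put $n=2^{L_2-1}$ and $m=m_0$. The space $H$ consists of the functions that depend only on the first $L_2$ loci and are unchanged when all these loci are switched simultaneously. Thus $H\cong\mathbb R^n$. Let $W$ be its subspace of functions with zero sum.
\end{itemize}

In both cases $H$ contains the constants and is closed under products and under $A$, so $H^3$ is invariant for (\ref{sys}). By (\ref{spec}), $A$ acts as $-m$ on $W$ and has positive eigenvalues on the orthogonal complement of $W$ in $H$. The group ${\bf S}_n$ acts on $H$, commuting with $A$ and with products, and $W$ is its standard representation. Note that $m=m_0$ unless $L_2=2$.

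We identify $W$ with the vectors of $\mathbb R^n$ with zero sum, write $\langle x\rangle$ for the average of the entries, and set $x\cdot\tilde x=\langle x\tilde x\rangle$. Let $f_i\in W$ have $i$th entry $\sqrt{n-1}$ and all other entries $-1/\sqrt{n-1}$. These are unit vectors, and
\begin{equation}\label{angle}
f_i\cdot f_j=-\frac1{n-1},\qquad i\neq j .
\end{equation}

By an {\it $n$-horseshoe} we mean a compact hyperbolic invariant set with a cross-section on which the return map is topologically conjugate to the shift on
\[
\Sigma_n=\left\{\kappa\in\{1,\dots,n\}^{\mathbb Z}:\ \kappa_{j+1}\neq\kappa_j\ \mbox{for all } j\right\}.
\]
The return map has entropy $\log(n-1)$, so the flow has positive entropy. Our main result is the following.\\

\noindent{\bf Theorem 3.} {\it Consider any antigenic system other than two loci with two alleles each. If $L_2=0$ or $L_2\geq3$, let $r>1$ be arbitrary. If $L_2=1$ or $L_2=2$, let $r>1$ lie outside a certain finite set that depends on $n_1,\dots,n_L$.

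Then there are pairs $(\gamma,e)$, arbitrarily close to the point (\ref{TB}) with this value of $r$, for which the flow on $H^3$ has an $n$-horseshoe arbitrarily close to $E$. All $N$ strains are present on it, and it persists under small changes of $r$, $\gamma$ and $e$.

If $W$ is the whole eigenspace of $-m_0$, the horseshoe is hyperbolic in the full phase space $\mathbb R^{3N}$. It then survives every sufficiently $C^1$-small perturbation of the model, symmetric or not. This holds whenever $L_2\geq3$, and for two loci with $2$ and $n\geq3$ alleles.}\\

Together, Theorems 2 and 3 give a complete answer.\\

\noindent{\bf Corollary.} {\it Chaos bifurcates from $E$ at some parameter point if and only if the system is not the one with two loci and two alleles. It does so at some point on the boundary of the stability region if and only if $L_2\neq2$.}\\

A solution in the horseshoe makes a sequence of excursions from $E$. During the $j$th excursion the prevalences deviate from their common value approximately along $f_{\kappa_j}$, so that one allele, or one class of strains, is singled out. Any order of excursions occurs, provided that no pattern is used twice in succession. For the six-strain system of Blyuss (2014) this gives a robust $3$-horseshoe. For three loci with two alleles it gives a robust $4$-horseshoe. In that case $d=7$ and $m=1$, and taking $h=1/2$ shows that such horseshoes occur arbitrarily close to $(r,\gamma,e)=(15/4,\,9/10,\,1/27)$.

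The proof of Theorem 3 rests on three lemmas. The first is a version of the mechanism of Matthies (1999) and Homburg et al (2011). We prove it in the form that we need.\\

\noindent{\bf Lemma 1.} {\it Let $x''=F(x,x',\nu)$ be a $C^3$ family of ${\bf S}_n$-equivariant equations on $W$, with $n\geq3$. Suppose that at $\nu=\nu_0$:
\begin{enumerate}
\item[(i)] the origin has eigenvalues $-\lambda_s<0<\lambda_u$, with $\lambda_s\neq\lambda_u$;
\item[(ii)] there is a loop homoclinic to the origin with $x\in\mathbb Rf_n$, which splits with non-zero speed as $\nu$ varies;
\item[(iii)] the linearization along the loop has no non-zero bounded solution with values in $f_n^\perp$.
\end{enumerate}
Then, for all $\nu$ close to $\nu_0$ on one side of it, there is an $n$-horseshoe near the $n$ symmetric copies of the loop.}\\

The second lemma describes the dynamics near (\ref{TB}). Let $P$ be the orthogonal projection of $H$ onto $W$, and let $x=P(u/h-1)$. Define $\mu=(\mu_1,\mu_2)$ by requiring that $\lambda^2-\mu_2\lambda-\mu_1$ be the factor of $\chi_{-m}$ containing its two small roots. Let $\mathcal R$ be the ring of real rational functions of $h$ without poles in $[0,\infty)$.\\

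\noindent{\bf Lemma 2.} {\it Near each point of (\ref{TB}), $(h,\mu_1,\mu_2)$ are coordinates on the parameter space. The flow on $H^3$ has an attracting centre manifold, of any prescribed finite smoothness, on which it takes the ${\bf S}_n$-equivariant form
\[
x''=F(x,x',\mu,h)=\mu_1x+\mu_2x'+\mbox{\rm nonlinear terms}.
\]
The Taylor coefficients of $F$ in $(x,x',\mu)$ belong to $\mathcal R$.
\begin{enumerate}
\item[(a)] At $\mu=0$ the quadratic part of $F$ is $P(c_1x^2+c_2xx'+c_3x'^2)$, with $c_1,c_2>0$ for every $h>0$.
\item[(b)] If $L_2\in\{1,2\}$, then $F$ is odd in $(x,x')$, so that its quadratic part vanishes, and
\begin{equation}\label{delta}
F(x,0,0,h)=-\delta\langle x^2\rangle x+O(|x|^5),\qquad \delta=\frac{h(mp+q)^2(d-m)}{(d-1)(d+m)(p+q)} .
\end{equation}
At $h=0$, the Taylor series of $F$ vanishes on $\{x'=0,\ \mu_1=0\}$, and for $\mu=0$ it is
\begin{equation}\label{F0}
-\tfrac12P(x^2x')-\tfrac12P(x^4x')+\tfrac38P\big(x^2P(x^2x')\big)+O(|x'|^2+|x|^6|x'|).
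\end{equation}
\end{enumerate}}

The cubic term in (\ref{delta}) commutes with all rotations of $W$. This is the degeneracy mentioned in the Introduction, and overcoming it is the main part of the last lemma.\\

\noindent{\bf Lemma 3.} {\it Let $r$ be as in Theorem 3. Arbitrarily close to the corresponding point (\ref{TB}) there are curves in the $(\gamma,e)$-plane along which the equation of Lemma 2 satisfies the hypotheses of Lemma 1, with an arbitrarily small loop.}

\section{Discussion}

We have shown that the multi-locus model contains chaos as soon as it has more than four strains. The reason is the multiplicity that symmetry imposes on the negative eigenvalues of the connectivity matrix. With four strains there is a single pattern of association between alleles that can grow, and the recurrent dynamics near $E$ is at most planar. With more strains there are at least three equivalent patterns, and by (\ref{angle}) they are negatively correlated. This allows the population to pass from any one of them to any other.

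The horseshoes are of saddle type. We have not proved that the model has a chaotic attractor, or that the attractors seen in simulations are connected to these horseshoes. The parameter sets we construct are open but may be narrow. They include arbitrarily short infectious periods, since $e\to0$ at both ends of the curve (\ref{TB}). We do not know whether the finite set of exceptional values of $r$ is ever non-empty. Finally, Theorem 2 is local, and it does not exclude chaos far from $E$ in the four-strain system.

Real strains are never exactly equivalent. In the cases covered by the last part of Theorem 3, the horseshoe is retained when strains have slightly different transmission rates or levels of cross-protection. There, symmetry is needed to find the chaotic solutions but not to sustain them.

\section*{Appendix}

We use standard facts about centre manifolds (Vanderbauwhede 1989), planar Melnikov integrals (Guckenheimer and Holmes 1983), and entropy and hyperbolic sets (Katok and Hasselblatt 1995).\\

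\noindent{\bf Proof of Theorem 1.} Write $\chi_\alpha=e\lambda^3+e(p+q)\lambda^2+a_1\lambda+a_0$. From (\ref{chi}),
\[
a_0=\frac{rh}{pq}\left[(1-\gamma)q^2+\alpha\gamma p^2\right],\qquad (p+q)a_1-a_0=epq(p+q)+rh(1-\gamma+\alpha\gamma).
\]
By the Routh--Hurwitz criterion, all roots have negative real part if and only if both quantities are positive. This is always so for $\alpha>0$ and for $\gamma=0$. For $\gamma>0$ both quantities increase strictly with $\alpha$, so $\alpha=-m_0$ decides stability and is the only critical eigenvalue on the boundary. The three types of critical root follow because $\chi_{-m_0}=(\lambda+p+q)(e\lambda^2+a_1)$ when $K_2=0$, and $a_0=0$ when $K_1=0$.

A double zero requires both quantities to vanish. For $\alpha=-m$, solving these two equations together with (\ref{E}) gives (\ref{TB}). There $e<1$, because $mh<mp+q$ and $(d-1)h<q$. Also $r=p+(q-p)q/(mp+q)$, which has a positive derivative in $h$ and increases from $1$ to $\infty$.\hfill$\blacksquare$\\

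\noindent{\bf Proof of Theorem 2.} The roots of $\chi_\alpha$ have a negative sum, so at most two of them lie on the imaginary axis. In the four-strain system the only negative eigenvalue of $A$ is simple. If $L_2=2$, the least eigenvalue is simple, and no other is critical on the stability boundary. In either situation the centre manifold has dimension at most two. For nearby parameters it contains every orbit that stays near $E$ for all time. By the Poincar\'e--Bendixson theorem, each ergodic measure on it is supported on an equilibrium or a periodic orbit. The variational principle then gives zero entropy.\hfill$\blacksquare$\\

\noindent{\bf Proof of Lemma 1.} Reversing time if necessary, assume $\theta=\lambda_u/\lambda_s>1$.

{\it Linear coordinates.} We use the following theorem (Hartman 1960, with dependence on parameters by Newhouse 2017). Suppose a $C^2$ diffeomorphism has a saddle whose stable eigenvalues have a common modulus, and whose unstable eigenvalues have a common modulus. Then it is locally $C^1$-conjugate to its linear part, by a conjugacy that depends continuously on the diffeomorphism in the $C^1$ topology.

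Apply this to the time-one map, and normalize the conjugacy $\Psi$ by $D\Psi(0)={\bf 1}$. If $\Phi_t$ is the flow, then $\int_0^1D\Phi_{-t}(0)\,\Psi\circ\Phi_t\,dt$ linearizes it, and averaging over ${\bf S}_n$ makes this map equivariant. We obtain $C^1$ coordinates $(x^s,x^u)\in W\times W$ in which $(x^s)'=-\lambda_sx^s$ and $(x^u)'=\lambda_ux^u$. After multiplying them by non-zero scalars, we may assume that this holds for $|x^s|,|x^u|\leq2$, and that the $i$th loop leaves through $(0,f_i)$ and returns through $(f_i,0)$.

{\it Transition along a loop.} Take small sections $x^u\cdot f_i=1$ and $x^s\cdot f_i=1$ at these two points. Write the transition map between them as
\[
(x^s,\ f_i+\zeta^u)\mapsto(f_i+\zeta^s,\ x^u),\qquad \zeta^u,\zeta^s\in f_i^\perp ,
\]
and let $\pi$ be the projection onto $f_i^\perp$. By symmetry, the derivative of this map at $(0,f_i)$ does not mix $\mathbb Rf_i$ with $f_i^\perp$. A vector in the kernel of $\partial(\pi x^u)/\partial\zeta^u$ would be tangent to both the stable and the unstable manifold, contrary to (iii). The implicit function theorem therefore puts the map in the form
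\begin{equation}\label{cross}
\zeta^u=G_1,\qquad \zeta^s=G_2,\qquad x^u\cdot f_i=\ell+c\,x^s\cdot f_i+G_3 .
\end{equation}
The $G_k$ are $C^1$ functions of $(x^s,\pi x^u)$, continuous in $\nu$ in the $C^1$ topology. They vanish at the origin, as does $DG_3$. We have $c\neq0$, since the transition within the invariant plane is a local diffeomorphism. By (ii), $\ell$ changes sign at $\nu_0$. Choose the side on which $\rho=(n-1)\ell/c$ is positive.

{\it Itineraries.} Fix $\kappa\in\Sigma_n$. We seek an orbit whose $j$th transition follows the loop $\kappa_j$, after a passage of duration $T_j$ near the origin. Define $R_j$ and $Q_j$ by $\exp(-\lambda_sT_j)=\rho R_j$ and $\zeta^s_{j-1}=\sqrt\rho\,Q_j$. The linear flow gives
\[
x^s_j=\rho R_j\big(f_{\kappa_{j-1}}+\sqrt\rho\,Q_j\big),\qquad x^u_j=(\rho R_{j+1})^\theta\big(f_{\kappa_{j+1}}+\zeta^u_{j+1}\big).
\]
By (\ref{angle}), the equations (\ref{cross}) become
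\begin{equation}\label{fix}
R_j-1=(n-1)\sqrt\rho\,R_j\,Q_j\cdot f_{\kappa_j}+\frac{G_3-x_j^u\cdot f_{\kappa_j}}{\ell},\qquad \zeta_j^u=G_1,\qquad Q_{j+1}=\frac{G_2}{\sqrt\rho}.
\end{equation}
On the box $|R_j-1|,|\zeta^u_j|,|Q_j|\leq1/2$, the vector $x_j^s$ is $O(\rho)$ and $x_j^u$ is $O(\rho^\theta)$, together with their first derivatives. Hence the right-hand sides of (\ref{fix}) tend to zero in $C^1$ as $\rho\to0$, uniformly in $j$ and $\kappa$.

For small $\rho$, (\ref{fix}) is thus a contraction in the supremum norm, and it has a unique solution for each $\kappa$. Each equation involves only neighbouring indices, so the solution at $j=0$ depends continuously on $\kappa$ in the product topology. Different itineraries give different points, and uniqueness shows that the return map acts as the shift. This is the required conjugacy.

{\it Hyperbolicity.} The variables $M_j=(R_j,\zeta_j^u)$ and $Q_j$ are local coordinates on the outgoing section. Differentiating (\ref{fix}) shows that, for small $\rho$, tangent vectors along an orbit satisfy
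\[
|\hat M_j|+|\hat Q_{j+1}|\leq\tfrac14\big(|\hat Q_j|+|\hat M_{j+1}|\big).
\]
So the cone $|\hat Q|\leq|\hat M|$ is forward invariant and expanded by a factor of at least $3$. The same holds in backward time for the cone $|\hat M|\leq|\hat Q|$. The set is therefore hyperbolic.\hfill$\blacksquare$\\

\noindent{\bf Proof of Lemma 2.} Put $B=A/m$ and
\[
u=h(1+\xi),\qquad s=\frac{1-h\sigma}{p},\qquad v=\frac{1-hm\eta}{q},\qquad a=\frac{rh^2(1-\gamma)}{ep},\qquad b=\frac{mrh^2\gamma}{eq}.
\]
Then (\ref{sys}) is equivalent to
\begin{equation}\label{dev}
h\,(\log(1+\xi))'=-a\sigma-b\eta,\qquad \sigma'+p\sigma=\xi-h\xi\sigma,\qquad \eta'+q\eta=B\xi-hm(B\xi)\eta .
\end{equation}
The definition of $\mu$ reads
\begin{equation}\label{fact}
h\lambda(\lambda+p)(\lambda+q)+a(\lambda+q)-b(\lambda+p)=h(\lambda^2-\mu_2\lambda-\mu_1)(\lambda+p+q+\mu_2).
\end{equation}
Setting $\lambda=-p$ and $\lambda=-q$ gives
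\[
a=\frac{(p^2+\mu_2p-\mu_1)(q+\mu_2)}{d-1},\qquad b=\frac{(q^2+\mu_2q-\mu_1)(p+\mu_2)}{d-1}.
\]
By (\ref{E}), $e=h^2/(a+b/m)$, and then $a$ and $b$ determine $r$ and $\gamma$. So $(h,\mu)$ are coordinates.

At $\mu=0$, all eigenvalues on $H^3$ other than the zeros belonging to $W$ have negative real part. The linearized solutions in the centre subspace have $\xi\in W$ affine in time, and are determined by $(\xi,\xi')$. Hence $(x,x')$ are coordinates on an attracting equivariant centre manifold.

{\it Recursion.} Write $\xi=x+x^\perp$, and let $\partial=x'\,\partial/\partial x+F\,\partial/\partial x'$ be the time derivative, acting on Taylor series in $(x,x',\mu)$. It is nilpotent modulo terms of any fixed degree, so power series in $\partial$ are well defined. Let $\Lambda_p=(\partial+p)^{-1}$ and $\Lambda_q=(\partial+q)^{-1}$. From (\ref{dev}),
\begin{equation}\label{se}
\sigma=\Lambda_p(\xi-h\xi\sigma),\qquad \eta=\Lambda_q\big(B\xi-hm(B\xi)\eta\big),
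\end{equation}
and $(h\partial+a\Lambda_p+b\Lambda_qB)\xi=h\mathcal N$, where
\[
\mathcal N=a\Lambda_p(\xi\sigma)+mb\Lambda_q\big((B\xi)\eta\big)+\partial\big(\xi-\log(1+\xi)\big).
\]
Projecting onto $W$ and its complement, and using (\ref{fact}), we obtain
\begin{align}
F&=\mu_1x+\mu_2x'+(\partial+p)(\partial+q)(\partial+p+q+\mu_2)^{-1}P\mathcal N,\label{Frec}\\
x^\perp&=h\,(h\partial+a\Lambda_p+b\Lambda_qB)^{-1}({\bf 1}-P)\mathcal N.\label{yrec}
\end{align}
The operator inverted in (\ref{yrec}) has constant term $pq({\bf 1}+B)/(d-1)$, and $B$ is positive on the complement of $W$. The terms of a given degree in $\mathcal N$ involve only terms of lower degree in $F$, $x^\perp$, $\sigma$ and $\eta$. Thus (\ref{se})--(\ref{yrec}) determine all Taylor coefficients recursively. The only non-constant divisors are $p$, $q$ and $p+q$, so the coefficients lie in $\mathcal R$. They satisfy the same recursion at $h=0$.

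{\it Part (a).} At $\mu=0$ and to first order, $\sigma=\Lambda_px$ and $\eta=-\Lambda_qx$. Omitting $x'^2$, the quadratic part of $\Lambda_p(x\Lambda_px)$ is $x^2/p^2-3xx'/p^3$. Hence that of $\mathcal N$ is
\[
\frac1{d-1}\left[(mp+q)x^2+\Big(d-1-\frac{3q}{p}-\frac{3mp}{q}\Big)xx'\right].
\]
The operator in (\ref{Frec}) equals $\frac{pq}{p+q}\big[1+(\frac1p+\frac1q-\frac1{p+q})\partial+\cdots\big]$. With $\varrho=q/p\in(1,d)$, this gives
\[
c_1=\frac{pq(mp+q)}{(d-1)(p+q)},\qquad c_2=\frac{pq}{(d-1)(p+q)}\left[d-\varrho+\frac{\varrho-1}{\varrho+1}\Big(2m-1+\frac m\varrho\Big)\right].
\]
Both are positive.

{\it Part (b).} Now $n_1=2$. Exchanging the two alleles at locus $1$ acts as $-1$ on $W$, so $F$ is odd, and $P$ annihilates products of an even number of elements of $W$. When computing terms of degree at most three at $x'=0$ and $\mu=0$, we may therefore replace $\partial$ by zero. To this order,
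\[
\mathcal N=\frac{pq}{d-1}\left[\frac{\xi^2}{p}+\frac{m(B\xi)^2}{q}-\frac{h\xi^3}{p^2}-\frac{hm^2(B\xi)^3}{q^2}\right].
\]
With $k=1/p+m/q$, (\ref{yrec}) gives $x^\perp=hk({\bf 1}+B)^{-1}x^2$ to second order. The cubic part of $P\mathcal N$ is then
\[
\frac{pq}{d-1}P\left[2x\Big(\frac1p-\frac{mB}q\Big)x^\perp-h\Big(\frac1{p^2}-\frac{m^2}{q^2}\Big)x^3\right]
=\frac{pq\,hk^2}{d-1}P\left[x\,({\bf 1}-B)({\bf 1}+B)^{-1}x^2\right].
\]
The vector $x^2$ lies in $V_\emptyset\oplus V_{\{l\}}$. By (\ref{spec}), $B$ acts on these spaces as $d/m$ and $1$, so only the mean $\langle x^2\rangle$ contributes. Multiplying by $pq/(p+q)$ gives (\ref{delta}).

At $h=0$ we have $p=q=1$, $x^\perp=0$ and $\sigma=-\eta=\Lambda_1x$. The first two terms of $\mathcal N$ are annihilated by $P$, and so is the even part of the logarithm. Therefore
\[
F=\mu_1x+\mu_2x'-(1+\partial)^2(2+\mu_2+\partial)^{-1}\,\partial P\big(\tfrac13x^3+\tfrac15x^5+\cdots\big).
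\]
For $\mu_1=0$, induction on the degree shows that every term contains $x'$. For $\mu=0$ the operator is $\frac12\partial+\frac34\partial^2+\cdots$. Modulo terms quadratic in $x'$, each application of $\partial$ after the first replaces $x'$ by $F=-\frac12P(x^2x')+\cdots$. This gives (\ref{F0}).\hfill$\blacksquare$\\

\noindent{\bf Proof of Lemma 3.} We first work at fixed $h$, with estimates that are locally uniform in $h>0$. Write $f=f_n$. The group ${\bf S}_{n-1}$ acts absolutely irreducibly on $f^\perp$, so the linearization in (iii) reduces to a scalar equation.

{\it Step 1: the cases $L_2=0$ and $L_2\geq3$.} For $x,\tilde x\in W$, the vector $P(x\tilde x)$ is a fixed positive multiple of $x\tilde x-\langle x\tilde x\rangle$, computed in $\mathbb R^n$. The multiple is $n_1-2$ if $L_2=0$, and $1$ if $L_2\geq3$. Put $\mu_1=\varepsilon^2$, $\mu_2=\varepsilon^2\nu$ and $x=-\varepsilon^2X/c_1$, and multiply time by $\varepsilon$. Then
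\[
\ddot X=X-P(X^2)+\varepsilon\big[\nu\dot X-(c_2/c_1)P(X\dot X)\big]+O(\varepsilon^2).
\]
Let $\tilde f$ be the non-zero multiple of $f$ with $P(\tilde f^2)=\tilde f$. At $\varepsilon=0$ there is a loop $X=\phi_0\tilde f$, with $\phi_0=\frac32\,{\rm sech}^2(t/2)$. Its Melnikov integral is $\int(\nu-c_2\phi_0/c_1)\dot\phi_0^2\,dt$, which has a simple zero at a positive value of $\nu$. This proves (ii) for small $\varepsilon>0$. It also proves (i), since $\lambda_u-\lambda_s=\varepsilon\nu$.

For $Y\in f^\perp$ we have $P(\tilde fY)=-Y/(n-2)$. The normal equation at $\varepsilon=0$ is therefore
\[
\ddot Y=\Big(1+\frac{2\phi_0}{n-2}\Big)Y .
\]
Its coefficient is positive, so it has no non-zero bounded solution. This property is open, and (iii) follows.

{\it Step 2: scaling for $L_2\in\{1,2\}$.} Steps 2--6 concern these remaining cases. Put $\mu_1=\varepsilon^2\delta^2$, $\mu_2=\varepsilon^2\delta\nu$ and $x=\varepsilon\sqrt\delta\,X$, and multiply time by $\varepsilon\delta$. Consider a term of $F$ that has degree $2j+1\geq3$ in $(x,x')$, has degree $j_0$ in $x'$, and contains $\mu_1^{j_1}\mu_2^{j_2}$. In the equation for $\ddot X$ it acquires the factor
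\[
\nu^{j_2}\,\varepsilon^{2j+j_0+2j_1+2j_2-2}\,\delta^{\,j+j_0+2j_1+j_2-2}.
\]
By Lemma 2(b), the coefficients with $j_0=j_1=0$ vanish at $h=0$. They are divisible by $\delta$ in $\mathcal R$, since $\delta/h$ is a unit. So the scaled equation is smooth in $\varepsilon$, and each of its Taylor coefficients in $\varepsilon$ is a polynomial in $(X,\dot X,\nu)$ over $\mathcal R$. At $\varepsilon=0$ it is $\ddot X=X-\langle X^2\rangle X$, for every $h$.

Near $h=0$ we use $\delta$ as a coordinate in place of $h$. Order by order in $\varepsilon$, the scaled equation is
\begin{equation}\label{scaled}
\ddot X=X-\langle X^2\rangle X+\varepsilon\nu\dot X-\tfrac\varepsilon2P(X^2\dot X)+\delta\,\mathcal G+O(\delta^2).
\end{equation}
By the same count and (\ref{F0}), the terms of $\mathcal G$ of degree above three are
\begin{equation}\label{quint}
\varepsilon^2\mathcal G_5(X)-\tfrac12\varepsilon^3P(X^4\dot X)+\tfrac38\varepsilon^3P\big(X^2P(X^2\dot X)\big),
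\end{equation}
where $\mathcal G_5$ is some equivariant homogeneous quintic.

{\it Step 3: the loop.} On the line $X=\phi f$ the equation is
\[
\ddot\phi=\phi-\phi^3+\varepsilon\big(\nu-k(h)\phi^2\big)\dot\phi+O(\varepsilon^2),\qquad k\in\mathcal R,\quad k(0)=\tfrac12\langle f^4\rangle .
\]
The unperturbed loop is $\phi_0=\sqrt2\,{\rm sech}\,t$, for which $\int\phi_0^2\dot\phi_0^2=\frac45\int\dot\phi_0^2$. By Melnikov's method there is a loop $\phi$, with $\dot\phi(0)=0$, at $\nu=\nu(\varepsilon,h)$, where $\nu(0,h)=4k(h)/5$. Conditions (i) and (ii) hold for small $\varepsilon>0$, unless $h$ is one of the finitely many zeros of $k$.

At $\varepsilon=0$ the normal equation is $\ddot Y=(1-\phi_0^2)Y$, which has the bounded solution $\phi_0$. For small $\varepsilon$, let $Y_\pm$ be the solutions of the normal equation that decay as $t\to\pm\infty$ and satisfy $Y_\pm(0)=\phi(0)$. Define
\[
\mathcal E(\varepsilon,h)=\phi(0)\big(\dot Y_-(0)-\dot Y_+(0)\big).
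\]
Condition (iii) holds if and only if $\mathcal E\neq0$.

The Taylor coefficients of $\nu$, $\phi$ and $Y_\pm$ in $\varepsilon$ are found by solving successive linear problems. The operators in these problems are those of $\varepsilon=0$, and so do not depend on $h$. Consequently the coefficient $\mathcal E_j(h)$ of $\varepsilon^j$ in $\mathcal E$ is a polynomial in finitely many coefficients of the scaled equation, and $\mathcal E_j\in\mathcal R$.

It suffices to show that $\mathcal E_j\not\equiv0$ for some $j\leq4$. Indeed, for the least such $j$ we have $\mathcal E=\varepsilon^j(\mathcal E_j(h)+O(\varepsilon))$, and $\mathcal E_j$ has only finitely many zeros. To compute these coefficients we truncate the scaled equation after $\varepsilon^5$. The result is a polynomial equation that is smooth in $h$ up to and including $h=0$, so no singular limit of the original system is involved.

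{\it Step 4: a formula for $\mathcal E$.} Consider an equation of the form
\begin{equation}\label{lien}
\ddot X+\frac{d}{dt}\Gamma(X)=X-\langle X^2\rangle X+\tilde c\,P(X^5),
\end{equation}
with $\Gamma$ equivariant. The equations for the loop and for its normal variation can be written as
\[
\ddot\phi+\frac d{dt}(D\phi)=U\phi,\qquad \ddot Y+\frac d{dt}\big((D+\Delta)Y\big)=(U+\Delta_*)Y .
\]
Here $\Gamma(\phi f)=D\phi f$, the derivative of $\Gamma$ acts on $f^\perp$ as $D+\Delta$, and $\Delta_*$ is the corresponding difference for $\tilde cP(X^5)$. Put
\[
\psi=\dot\phi+D\phi,\qquad \omega=\phi\big(\dot Y+(D+\Delta)Y\big)-\psi Y .
\]
Direct differentiation gives
\begin{equation}\label{wr}
\dot\omega+D\omega=(\Delta\psi+\Delta_*\phi)Y .
\end{equation}
Let $Y=Y_\pm$ for $\pm t>0$. Integrating over the two half-lines yields
\begin{equation}\label{Ev}
\mathcal E=\int_{-\infty}^\infty(\Delta\psi+\Delta_*\phi)\,Y\exp\Big(\int_0^tD\Big)\,dt .
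\end{equation}
At $\delta=0$, equation (\ref{scaled}) has the form (\ref{lien}), with $\tilde c=0$ and $\Gamma=-\varepsilon\nu X+\frac\varepsilon6P(X^3)$. Since $\langle f^4\rangle=(n^2-3n+3)/(n-1)$, we find
\begin{equation}\label{DD}
D=\frac\varepsilon6\langle f^4\rangle\Big(\phi_0^2-\frac{12}5\Big)+O(\varepsilon^2),\qquad \Delta=-\frac{\varepsilon\,n(n-3)}{6(n-1)}\,\phi^2 .
\end{equation}
The leading term of $D$ is negative for all $t$, because $\phi_0^2\leq2$.

{\it Step 5: $n\geq4$.} Take $\delta=0$. To first order in $\varepsilon$, (\ref{wr}) gives $\omega=\Delta\phi^2/4$. On the other hand, $\omega=\phi^2\big[\frac d{dt}(Y/\phi)+\Delta Y/\phi\big]$ identically. Hence
\[
Y=\phi\Big(1-\frac34\int_0^t\Delta\Big)+O\big(\varepsilon^2\exp(-|t|/2)\big).
\]
Substitute this into (\ref{Ev}). The term $\Delta\phi\dot\phi$ is the derivative of $\Delta\phi^2/4$, so integration by parts gives
\[
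\mathcal E=\int\Delta\phi^2\Big[D-\tfrac14\big(D-\tfrac34\Delta\big)\Big]dt+O(\varepsilon^3)
=\int\Delta\phi^2\Big[\tfrac34D+\tfrac3{16}\Delta\Big]dt+O(\varepsilon^3).
\]
By (\ref{DD}), both $D$ and $\Delta$ are negative at leading order. Thus $\mathcal E_2(0)>0$.

{\it Step 6: $n=3$.} Now $W$ is a plane, on which ${\bf S}_3$ and $-1$ generate ${\bf D}_6$. Every ${\bf D}_6$-equivariant polynomial in $(X,\dot X)$ of degree at most three is ${\bf O}(2)$-equivariant. For an ${\bf O}(2)$-equivariant equation, rotating the loop gives the bounded solution $Y=\phi$, so that $\mathcal E=0$. In particular $\mathcal E=0$ at $\delta=0$, and we compute $\partial\mathcal E/\partial\delta$ there.

This derivative is linear in $\mathcal G$, and the ${\bf O}(2)$-equivariant terms of $\mathcal G$ contribute nothing. These include all cubic terms. They also include the last term of (\ref{quint}), which is a composition of two ${\bf O}(2)$-equivariant maps. Moreover, the ${\bf D}_6$-equivariant quintics in $X$ are spanned by $\langle X^2\rangle^2X$ and $P(X^5)$. We may therefore replace $\mathcal G$ by
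\[
c\,\varepsilon^2P(X^5)-\tfrac12\varepsilon^3P(X^4\dot X)
\]
for some constant $c$.

The equation again has the form (\ref{lien}), with $\tilde c=c\varepsilon^2\delta$ and with $\frac1{10}\varepsilon^3\delta P(X^5)$ added to $\Gamma$. For $P(X^5)$, the ratio along the loop is $\langle f^6\rangle\phi^4=\frac{11}4\phi^4$, and the normal derivative is $\frac54\phi^4$. Hence
\[
\Delta=-\tfrac3{20}\varepsilon^3\delta\phi^4,\qquad \Delta_*=-\tfrac32c\,\varepsilon^2\delta\phi^4 .
\]
At $\delta=0$ we have $Y=\phi$. Integration by parts gives $\int\phi^5\psi\exp(\int_0^tD)=\frac56\int D\phi^6\exp(\int_0^tD)$. So (\ref{Ev}) yields
\[
\frac{\partial\mathcal E}{\partial\delta}\Big|_{\delta=0}=-\frac32\int\phi^6\Big(c\,\varepsilon^2+\frac{\varepsilon^3D}{12}\Big)\exp\Big(\int_0^tD\Big)\,dt .
\]
If $c\neq0$, the coefficient of $\varepsilon^2$ is non-zero. If $c=0$, the coefficient of $\varepsilon^4$ is positive by (\ref{DD}). In either case $\mathcal E_2$ or $\mathcal E_4$ is not identically zero.

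{\it Step 7: fixing $r$.} Let $h_0>0$ be arbitrary in Step 1, and outside the finite set excluded in Step 3 otherwise. Let $r$ be the corresponding value in (\ref{TB}). Since $\partial r/\partial h>0$ at $\mu=0$, holding $r$ fixed determines $h=h_0+O(\varepsilon^2)$ as a smooth function of $(\varepsilon,\nu)$. This leaves the Melnikov integral and its simple zero unchanged. By local uniformity in $h$, conditions (i) and (iii) still hold at the loop. Each small $\varepsilon>0$ thus gives the required curve, parametrized by $\nu$, and the loop shrinks to the origin as $\varepsilon\to0$.\hfill$\blacksquare$\\

\noindent{\bf Proof of Theorem 3.} Lemmas 1--3 give an $n$-horseshoe on the centre manifold, as close to $E$ as we wish. All $y_i$ are therefore positive on it. The directions in $H^3$ normal to the centre manifold are uniformly contracted, so the horseshoe is hyperbolic in $H^3$. Since $H^3$ is invariant for all parameter values, structural stability of hyperbolic sets gives persistence in $(r,\gamma,e)$.

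If $W$ is the whole eigenspace of $-m_0$, Theorem 1 shows that all the remaining directions in $\mathbb R^{3N}$ are contracted too. The horseshoe is then hyperbolic in the full phase space, and it persists under all $C^1$-small perturbations. The cases listed in the theorem follow from the description of this eigenspace after (\ref{spec}).\hfill$\blacksquare$\\

\noindent{\bf Proof of the Corollary.} The negative statements are Theorem 2, and Theorem 3 gives chaos in every system other than the four-strain one. If $L_2\neq2$, then $m=m_0$, and $E$ is stable for small $\mu_1,\mu_2<0$. The points (\ref{TB}) therefore lie on the boundary of the stability region.\hfill$\blacksquare$

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Blyuss KB (2014) Analysis of symmetries in models of multi-strain infections. J Math Biol 69:1431--1459; arXiv:1311.4808
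\item Calvez V, Korobeinikov A, Maini PK (2005) Cluster formation for multi-strain infections with cross-immunity. J Theor Biol 233:75--83
\item Chan BS, Yu P (2013) Bifurcation, stability, and cluster formation of multi-strain infection models. J Math Biol 67:1507--1532
\item Cherif A (2015) Mathematical analysis of a multiple strain, multi-locus-allele system for antigenically variable infectious diseases revisited. Math Biosci 267:24--40
\item Cherif A, Dyson J, Maini PK, Gupta S (2017) An age-structured multi-strain epidemic model for antigenically diverse infectious diseases: a multi-locus framework. Nonlinear Anal Real World Appl 34:275--315
\item Dawes JHP, Gog JR (2002) The onset of oscillatory dynamics in models of multiple disease strains. J Math Biol 45:471--510
\item Gavish N (2026) An analytically tractable framework for multi-strain epidemics: resolving algebraic complexity to map oscillatory dynamics. arXiv:2608.13995
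\item Gomes MGM, Medley GF, Nokes DJ (2002) On the determinants of population structure in antigenically diverse pathogens. Proc R Soc B 269:227--233
\item Guckenheimer J, Holmes P (1983) Nonlinear oscillations, dynamical systems, and bifurcations of vector fields. Springer, New York
\item Gupta S, Ferguson N, Anderson R (1998) Chaos, persistence, and evolution of strain structure in antigenically diverse infectious agents. Science 280:912--915
\item Gupta S, Maiden MCJ, Feavers IM, Nee S, May RM, Anderson RM (1996) The maintenance of strain structure in populations of recombining infectious agents. Nat Med 2:437--442
\item Hartman P (1960) On local homeomorphisms of Euclidean spaces. Bol Soc Mat Mexicana 5:220--241
\item Homburg AJ, Jukes AC, Knobloch J, Lamb JSW (2011) Bifurcation from codimension one relative homoclinic cycles. Trans Am Math Soc 363:5663--5701
\item Katok A, Hasselblatt B (1995) Introduction to the modern theory of dynamical systems. Cambridge University Press, Cambridge
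\item Matthies K (1999) A subshift of finite type in the Takens--Bogdanov bifurcation with $D_3$ symmetry. Doc Math 4:463--485
\item Newhouse SE (2017) On a differentiable linearization theorem of Philip Hartman. Contemp Math 692:209--262; arXiv:1510.03779
\item Rucklidge AM (2001) Global bifurcations in the Takens--Bogdanov normal form with $D_4$ symmetry near the $O(2)$ limit. Phys Lett A 284:99--111
\item Rucklidge AM, Knobloch E (2017) Chaos in the Takens--Bogdanov bifurcation with $O(2)$ symmetry. Dyn Syst 32:354--373
\item Vanderbauwhede A (1989) Centre manifolds, normal forms and elementary bifurcations. Dynamics Reported 2:89--169
\end{list}

\end{document}
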